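\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dN}{\mathsf{N}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\Ball}{\mathit{Ball}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Nested Pebbles in Plane Mazes: Nesting Depth Vs.~Search Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much memory it takes to search a plane maze is a classical
question. Budach proved that no finite automaton searches all mazes,
and Hoffmann proved that one pebble does not help. Blum and Kozen showed
that two pebbles are enough if they can be moved independently. The
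case of nested pebbles, which are handled like a stack and correspond
to bound variables in transitive closure logic, was left unsettled by
Engelfriet and Hoogeboom.

We prove that no automaton with finitely many nested pebbles searches
all mazes, even if pebbles can be lifted from a distance. We also
determine how the number of pebbles must grow. For mazes in which any
two cells are linked by a chain of at most $d$ faces,
$\Theta(\log d)$ nested pebbles are necessary and sufficient, however
many states are allowed. The theorems of Budach and Hoffmann are the
first two cases of our induction, and the proof assumes neither.
\end{abstract}

\section{Introduction}

An automaton walking in a maze is one of the oldest models of search
with bounded memory. The maze is a finite connected set of cells in
$\mathbb{Z}^2$. The automaton sees which of the four neighbouring cells
are open, and it has to visit every cell. Budach \cite{Bud} proved that
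every finite automaton fails on some maze, called a \emph{trap} for it.
Hoffmann \cite{Hof} built traps for automata with one pebble. With two
pebbles, all mazes can be searched \cite{BK}.

The two pebbles of \cite{BK} are moved independently of each other.
Pebbles are \emph{nested} if only the one dropped last may be lifted.
Nested pebbles are still useful. An automaton can drop a pebble and
follow a wall until it sees the pebble again. With a second pebble it
can interrupt this walk at each cell to go round the other walls that
touch the cell, and so on. Engelfriet and Hoogeboom \cite{EH} proved
that deterministic automata with nested pebbles capture first-order
logic with deterministic transitive closure on every family of graphs
that they can search. For trees, grids and tori, one head is enough.
For mazes they needed a second head, leaving open whether one head
with sufficiently many nested pebbles would do. We show that it would
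not.

\emph{Contributions:}
\begin{enumerate}
\item Every automaton with $K$ nested pebbles has a trap. To our
  knowledge this was known only for $K\le 1$.
\item When distance is counted in faces, the trap has diameter at most
  $60^{K+1}$, whatever the number of states.
\item All mazes of diameter at most $d$ can be searched with
  $4\lceil\log_2 d\rceil+2$ nested pebbles. So the logarithmic number
  of pebbles is optimal.
\item The logical characterization of \cite{EH} fails for single-head
  automata on mazes.
\end{enumerate}
Our lower bound parallels the way Praveen and Srivathsan \cite{PS} separate
the levels of nested bindings in graph queries. Their witness is built
in layers, one for each level of nesting. A pigeonhole argument in each
layer shows that a binding at that level cannot relate distant
positions. We treat a pebble as a binding and build a maze in layers.
Each layer makes everything that happens during the lifetime of one
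pebble equivalent to a local move. Our upper bound shares the pattern of
their gadget for universal quantification: bind, run the inner search,
and use the binding to recognize the return.

\emph{Related work:} Hemmerling's book \cite{Hem} surveys automata in
mazes, and Kilibarda \cite{Kil} shortened the proof of Budach's
theorem. Rollik \cite{Rol} built planar traps for any number of
cooperating automata, by induction on that number. His graphs carry no
compass, and by \cite{BK} his theorem is false for mazes. On trees,
Boja\'nczyk and Colcombet \cite{BC} constructed patterns on which a
deterministic automaton can do little more than depth-first search.
Section~\ref{sec:walls} extends their pattern and rotation lemmas to
U-turns, which lets us use them in graphs with cycles. The pebble
hierarchy on trees \cite{BSSS} is also proved one pebble at a time. We
use Sipser's tour of the configuration graph \cite{Sip}. The doubling
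in our upper bound is in the style of Savitch's theorem, as used for
pebble automata by Tan \cite{Tan}.

\section{Preliminaries}

\subsection{Mazes and Nested Pebbles}

It is convenient to forget the lengths of passages. A \emph{compass
graph} is a finite connected graph with at least one edge, in which
every edge carries opposite directions from $\{\dN,\dE,\dS,\dW\}$ at
its two ends, and the edges at a vertex have distinct directions. The
set of these directions is the \emph{view} of the vertex.

A \emph{face} is a cyclic walk that at each vertex takes the first
available option among left, straight on, right and back. These options
count $+1$, $0$, $-1$ and $-2$, and the \emph{turning} of a walk is the
sum of its counts. Each passage of a face through a vertex is a
\emph{corner}.

\begin{definition}[Labyrinths and mazes]
A \emph{labyrinth} is a compass graph in which one face, the
\emph{outer} one, has turning $-4$, and all other faces, the
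\emph{inner} ones, have turning $+4$. A \emph{maze} is a finite
connected induced subgraph of the grid $\mathbb{Z}^2$ with at least one
edge.
\end{definition}

\begin{theorem}[\cite{Tam}; see also \cite{VW}]\label{thm:draw}
A compass graph is a labyrinth iff it can be drawn with its vertices in
$\mathbb{Z}^2$ and its edges as non-crossing straight segments in the
prescribed directions.
\end{theorem}

In particular, mazes are labyrinths. The \emph{distance} between
vertices $u$ and $v$ is the least $n$ for which there are vertices
$u=u_0,\dots,u_n=v$ with each consecutive pair on a common face. Balls
and diameters always refer to this distance. We write $\partial M$ for
the set of vertices on the outer face of $M$.

\begin{definition}[Automata with nested pebbles \cite{EH}]
An automaton with $K$ nested pebbles is deterministic and has finitely
many states and one head. It sees the view of the current vertex and
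the pebbles lying there. It can halt, move along an edge, drop the next
pebble on the current vertex, or lift the most recently dropped pebble,
wherever that pebble lies. It \emph{searches} a labyrinth if from every
starting vertex it visits all vertices.
\end{definition}

We assume that the state records how many pebbles are down.

\subsection{Monadic Second-Order Logic}

We use three standard facts about monadic second-order logic (MSO); see
\cite{CE} for background.
\begin{itemize}
\item[(M1)] The relation ``started at $x$ in state $p$, the automaton
  reaches $y$ in state $q$, with the same pebbles down and without
  having lifted them'' is MSO-definable, with the positions of those
  pebbles as parameters. This follows by downward induction on their
  number, since MSO is closed under transitive closure (compare
  \cite{EH}).
\item[(M2)] MSO-definable sets of words are recognized by finite
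  monoids.
\item[(M3)] For every MSO formula there is an $m\ge2$ with the
  following property. If every edge of a compass graph is subdivided
  into a positive multiple of $m$ edges, then the truth of the formula
  at original vertices does not depend on the multiples chosen.
\end{itemize}

\subsection{Substitutions}

A \emph{substitution} $\sigma$ assigns a \emph{tile} to each view $D$.
The tile is a graph with compass directions that has a list of dangling
half-edges for each direction in $D$. The graph $\sigma(M)$ is obtained
by replacing each vertex of $M$ by its tile and, for each edge, joining
the two corresponding lists. A vertex of a tile \emph{projects} to the
vertex that the tile replaces.

All our substitutions take labyrinths to labyrinths. They project the
vertices of each face into a face, and the outer face into the outer
face, so projection never increases distances. These properties are
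preserved under composition. We say that a run on $\sigma(M)$
\emph{stays within distance $r$} of a set of vertices of $M$ if the
projection of its head does.

\section{Forcing an Automaton to Follow Walls}\label{sec:walls}

A \emph{gadget} is a finite tree with compass directions and some
dangling vertical half-edges, its upper and lower \emph{ports}.
Following the rule for faces from one port to the next traces a
\emph{wall} of the gadget. We start from five plain gadgets.
\begin{center}
\begin{tabular}{lll}
\toprule
Kind & Plain gadget & Turnings of its walls\\
\midrule
corridor & a vertex with an upper and a lower port & west $0$, east $0$\\
leaf & a vertex with an upper port & $-2$\\
cap & a horizontal edge with a lower port at each end & inner $+2$, outer $-2$\\
cup & a horizontal edge with an upper port at each end & inner $+2$, outer $-2$\\
fork & a cap with a middle vertex that has an upper port & west $0$, east $0$, inner $+2$\\
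\bottomrule
\end{tabular}
\end{center}
Any gadget with the same ports as a plain one, whose walls join the
same ports and have the same turnings, is of the same kind. For a
corridor $c$, we write $c\cdot g$ for $c$ with $g$ attached below it.
For a fork $Y$, we write $Y(g,g')$ for $Y$ with $g$ and $g'$ attached to
its left and right lower ports; a dot marks a port left free.

A cap and a cup can be joined into a corridor in two ways. The
\emph{first zigzag} joins the right port of the cap to the left port of
the cup. The \emph{second zigzag} joins the left port of the cap to the
right port of the cup. A \emph{congruence} is an equivalence on gadgets
that has finitely many classes of each kind and is preserved when
sub-gadgets are replaced by equivalent ones.

\begin{lemma}\label{lem:pieces}
For every congruence $\equiv$ there are a corridor $e$, a leaf $u$, a
fork $Y$, a cap and a cup such that:
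\begin{enumerate}
\item[(a)] attaching $e$ to any port of any of the five gives an
  equivalent gadget;
\item[(b)] $Y(\cdot,u)\equiv e\equiv Y(u,\cdot)$;
\item[(c)] the cap is $Y$ with its upper port closed by a single vertex;
\item[(d)] both zigzags are equivalent to $e$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof idea]
Take $e$ in the minimal ideal of the semigroup of corridors. Then every
corridor that begins and ends with $e$ has an inverse, and inverses can
be attached to the ports to obtain the equations. Full proofs for this
section are in Appendix~\ref{app:walls}.
\end{proof}

\begin{definition}[Normal substitution]
The \emph{normal substitution} for a congruence is assembled from the
pieces of Lemma~\ref{lem:pieces}. Attach one fork to the left lower port
of a second fork. Join the right lower port of the second fork to the
left port of a cup. The two free lower ports stand for $\dW$ and $\dS$,
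and the two free upper ports for $\dN$ and $\dE$, in each case from left
to right. Ports for directions outside the view are closed: a lower
port by $u$, and an upper port by a cap whose other port is closed by
$u$. Finally, a copy of $e$, called a \emph{joint}, is put between any
two joined pieces and on each remaining port.
\end{definition}

The ports have the same cyclic order as the directions, so each corner
of $M$ becomes a wall of a tile. Put $o(\dN)=o(\dS)=0$ and
$o(\dE)=o(\dW)=1$. By the table, a corner of turning $t$ that is entered
with heading $d$ and left with heading $d'$ becomes a wall of turning
$t+o(d')-o(d)$. The corrections cancel around a face. So a normal
substitution preserves the faces and their turnings, and it takes
labyrinths to labyrinths.

\begin{lemma}\label{lem:follow}
For every automaton $\cB$ without pebbles there is a normal
substitution $\beta$ such that, for every labyrinth $M$, every run of
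$\cB$ on $\beta(M)$ stays within distance $2$ of its starting point. The
run may start at any vertex and in any state.
\end{lemma}
\begin{proof}[Proof idea]
A run is covered by at most two tours of the configuration graph. Tours
are reversible, so each piece matches up the ways of traversing its
joints. Equation (b) splits these ways into western and eastern ones.
The equations then force every piece to match them along its walls.
Hence a tour follows a single face.
\end{proof}

Taking a large square grid for $M$ already gives a trap for $\cB$ among
labyrinths. For the induction it matters that one substitution works
for all $M$.

\section{Nesting Depth and Search Radius}\label{sec:radius}

\subsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
For every $d\ge1$, some automaton with $4\lceil\log_2d\rceil+2$ nested
pebbles searches all labyrinths of diameter at most $d$.
\end{theorem}
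\begin{proof}[Proof idea]
Suppose that we can step through any ball of radius $r$ whose centre
carries a pebble. Two nested loops then reach radius $2r$. Each vertex
at that radius has a canonical midpoint, which can be recomputed when
needed. So no pebbles have to stay down between steps, and doubling the
radius costs only four pebbles. Full proofs for this section are in
Appendix~\ref{app:radius}.
\end{proof}

\subsection{Lower Bounds}

Fix an automaton $\cA$ with $K$ nested pebbles.

\begin{definition}
A \emph{$k$-run} is a run that starts in any configuration with $K-k$
pebbles down and never lifts these pebbles. A substitution $\sigma$ is
\emph{$k$-confining} if, for every labyrinth $M$, every $k$-run on
$\sigma(M)$ stays within distance $5$ of $Z\cup\partial M$. Here $Z$ is
the set of projections of the initial positions of the head and of the
$K-k$ pebbles.
\end{definition}

A $(k+1)$-run is a sequence of \emph{steps}. A step is either a single
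move or an \emph{excursion}, which drops a pebble, performs a $k$-run,
and lifts the pebble. The last excursion may never end. We will make
excursions local in two stages.

The first stage ensures that an excursion sees at most one of the
original faces. The \emph{thickening} $\theta$ replaces each vertex by a
\emph{block}, a full grid of $60\times60$ vertices. It replaces each edge
by $60$ parallel edges between the facing sides of two blocks. The
faces of $\theta(M)$ are unit squares, together with one \emph{large}
face for each face of $M$, of the same turning.

Each block has four $30\times30$ \emph{quadrants}. Each quadrant borders
one large face, and a large face passes its quadrants in a cyclic order.
The \emph{collar} of the face consists of these quadrants and the edges
between consecutive ones.

\begin{lemma}\label{lem:thick}
Let $x$ be a vertex of $\theta(M)$. The subgraph induced by the ball of
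radius $11$ around $x$ is a square grid within at most two adjacent
blocks, or it lies in one collar. An alternative that holds can be read
off from the place of $x$ in its block and the view of its projection.
In particular, vertices at distance at most $11$ project to vertices at
distance at most $1$.
\end{lemma}
\begin{proof}[Proof idea]
Different large faces are separated by the width of a block.
\end{proof}

The second stage makes all inner faces look alike. The \emph{word} of a
face or a wall has one letter for each quadrant that it passes after
thickening. The letter gives the view of the vertex and says which of
the four quadrants it is. Let $h$ be a morphism from words to a finite
monoid, and call the image of a word its \emph{value}.

\begin{lemma}\label{lem:values}
There are a normal substitution $\alpha$ and elements $T(d,n)$, for
$d\in\{\dN,\dS\}$ and even integers $n$, with the following properties.
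\begin{enumerate}
\item Every wall of a tile of $\alpha$ with initial heading $d$ and
  turning $n$ has value $T(d,n)$.
\item Each $T(d,n)$ is the value of a concatenation of walls with
  matching headings, with initial heading $d$ and turning $n$.
\item $T(d,n)\,T(d',n')=T(d,n+n')$, where $d'$ is $d$ turned by $n$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof idea]
Apply Lemma~\ref{lem:pieces} to the congruence that compares the values
of walls. The zigzag equations say that left and right U-turns cancel.
\end{proof}

\begin{lemma}\label{lem:simulate}
Let $\sigma$ be $k$-confining, with $k<K$. There are a normal
substitution $\alpha$ and an automaton $\cB$ without pebbles such that
the following holds for every labyrinth $N$. Consider a step of a
$(k+1)$-run on $\sigma\theta\alpha(N)$ that starts at distance at least
$2$, measured in $N$, from $\partial N$ and from the pebbles already
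down. If the step ends, then $\cB$ simulates it on $N$. The head of
$\cB$ represents the projection of the head of $\cA$, and its state
records the state of $\cA$ and the place within the tile.
\end{lemma}
\begin{proof}[Proof idea]
An excursion that is not obviously local takes place in the collar of
an inner face. Its outcome is then a regular property of the word of
that face. It cannot end far along the face, because the place where it
ends could be duplicated without changing any value, contradicting
determinism. The far part of the face therefore matters only through
its value. That value can be computed locally, since the total turning
of the face is $4$.
\end{proof}

\begin{lemma}\label{lem:confine}
For every $k\le K$ there is a $k$-confining substitution composed of
normal substitutions and $k$ thickenings.
\end{lemma}
\begin{proof}
Away from the pebbles, a $0$-run is a run of a fixed automaton without
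pebbles. So Lemma~\ref{lem:follow} gives the case $k=0$, with distance
at most $3$.

Let $\sigma$ be $k$-confining. Take $\alpha$ and $\cB$ from
Lemma~\ref{lem:simulate}, and take $\beta$ for $\cB$ from
Lemma~\ref{lem:follow}. We show that $\sigma\theta\alpha\beta$ is
$(k+1)$-confining. Consider a $(k+1)$-run on
$\sigma\theta\alpha\beta(M)$, and measure distances in $M$. By the
hypothesis on $\sigma$ and Lemma~\ref{lem:thick}, a step that starts at
$x$ stays within distance $1$ of $\{x\}\cup Z\cup\partial M$.

Call a step \emph{far} if it starts at distance at least $2$ from
$Z\cup\partial M$. The first step is not far, so every maximal sequence
of consecutive far steps starts at distance at most $2$ from this set.
By Lemma~\ref{lem:simulate} with $N=\beta(M)$, the starting points of
these steps lie on one run of $\cB$. By Lemma~\ref{lem:follow}, they are
all within distance $4$ of $Z\cup\partial M$. Hence the whole run stays
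within distance $5$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every automaton with $K$ nested pebbles there is a maze of diameter
at most $60^{K+1}$ with a starting vertex from which the automaton never
reaches the outer face.
\end{theorem}
\begin{proof}
By (M1), ``started at $s$, the automaton visits $t$'' is an MSO formula.
Let $m$ be given by (M3). There is an automaton $\cA$ with $K$ nested
pebbles that simulates the given one on the labyrinth in which every
edge is subdivided into $m$ edges. It represents a position inside an
edge by the southern or western endpoint and an offset kept in the
state.

Let $\sigma$ be the $K$-confining substitution of
Lemma~\ref{lem:confine} for $\cA$, and let $M$ be the full $25\times25$
grid. Start $\cA$ on $\sigma(M)$ in the tile of the centre of $M$. The
centre is at distance $12$ from $\partial M$, and each move changes the
distance from the centre by at most $1$. By confinement the head never
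gets to distance $6$, so it never reaches the outer face.

Draw $\sigma(M)$ by Theorem~\ref{thm:draw} and enlarge the drawing by
the factor $m$. The grid points on the drawing form a maze. By (M3), the
given automaton reaches no original vertex on the outer face of this
maze. Hence it reaches no vertex of that face at all.

To bound the diameter, let $\delta$ be the diameter of the dual graph,
in which faces are adjacent if they share an edge. For $M$ we have
$\delta\le24$. Normal substitutions and subdivisions do not increase
$\delta$. After thickening, formerly adjacent faces are at most $60$
apart, and each unit square is within $60$ of a large face. So $\delta$
becomes at most $60(\delta+2)$. After $K$ thickenings,
$\delta+3\le27\cdot60^K$. The diameter of the maze is at most
$\delta+1$.
\end{proof}

\begin{corollary}
The least number of nested pebbles with which some automaton searches
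all mazes of diameter at most $d$ is $\Theta(\log d)$. Moreover, no
single-head automaton with nested pebbles decides, from every starting
cell of a labelled maze, the first-order property ``some cell has
label $a$''.
\end{corollary}
\begin{proof}
The first statement combines Theorems~\ref{thm:upper}
and~\ref{thm:lower}. For the second, take a trap for the behaviour of
the automaton on mazes with a constant label other than $a$. Then
relabel an unvisited cell with $a$. The run does not change.
\end{proof}

\section{Summary and Open Problems}

The distance that an automaton can be guaranteed to search grows
exponentially with the nesting depth of its pebbles. No number of
states removes this limit. The table places the result among the
earlier ones.
\begin{center}
\begin{tabular}{lll}
\toprule
Equipment & Searches all mazes & Source\\
\midrule
no pebble & no & \cite{Bud}\\
one pebble & no & \cite{Hof}\\
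any fixed number of nested pebbles & no & Theorem~\ref{thm:lower}\\
two independent pebbles & yes & \cite{BK}\\
\bottomrule
\end{tabular}
\end{center}
\begin{enumerate}
\item For $K\ge2$, the largest diameter that $K$ nested pebbles can
  handle lies between $2^{\lfloor(K-2)/4\rfloor}$ and $60^{K+1}$. We
  have not optimized either base.
\item The lower bound also covers pebbles that must be picked up where
  they lie. Our upper bound uses lifting from a distance, and we do not
  know whether $O(\log d)$ pebbles suffice without it.
\item Quantifiers reach cells that a walking head does not. Our proof
  does not decide whether first-order logic with unary deterministic
  transitive closure defines connectivity of induced subgraphs of the
  grid.
\end{enumerate}

\newpage
\appendix

\section{Details of Section~\ref{sec:walls}}\label{app:walls}

\subsection{Construction of the Pieces}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
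The classes of corridors form a finite semigroup. Let $e$ be a corridor
whose class is an idempotent of the minimal ideal. The classes of the
corridors $e\cdot c\cdot e$ then form a group with identity $e$. For a
corridor $c$ in this group, let $c^{-1}$ be a corridor in the inverse
class.

Let $u_0$, $Y_0$ and $U_0$ be the plain leaf, fork and cup, with a copy
of $e$ attached to every port. As in the usual passage from a quasigroup
to a loop, put
\[
a=Y_0(\cdot,u_0),\qquad b=Y_0(u_0,\cdot),\qquad
u=Y_0(u_0,u_0),\qquad Y=Y_0(a^{-1},b^{-1}).
\]
Since $u=b\cdot u_0$, we have $b^{-1}\cdot u\equiv u_0$. Therefore
$Y(\cdot,u)\equiv Y_0(a^{-1},u_0)=a\cdot a^{-1}\equiv e$. The other half
of (b) follows in the same way from $u=a\cdot u_0$.

Define the cap by (c). Let $s$ be the first zigzag of this cap and
$U_0$. Define the cup as $U_0$ with $s^{-1}$ attached to its right port.
Now (a) holds for all five pieces, and the first zigzag is
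$s^{-1}\cdot s\equiv e$.

Let $z$ be the second zigzag. In $z\cdot z$, the cap of the upper copy
and the cup of the lower copy form a first zigzag. Replacing it by $e$
and using (a) gives $z\cdot z\equiv z$. The only idempotent of a group is
its identity, so $z\equiv e$.
\end{proof}

\subsection{Tours Follow Faces}

\begin{proof}[Proof of Lemma~\ref{lem:follow}]
We may assume that $\cB$ moves at every transition until it halts.

\emph{Tours.} A \emph{wire} is a directed edge together with a state.
It stands for crossing that edge and arriving in that state. At each
vertex, create one node for every outgoing wire. Attach to this node
the outgoing wire and all incoming wires from which $\cB$ continues
along it. Each incoming wire on which $\cB$ halts gets a node of its
own. Fix a cyclic order of the wires at each node. All of this can be
done so that it depends only on the view of the vertex.

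A \emph{tour} runs along wires in either direction and leaves each node
by the wire after the one on which it arrived. This rule permutes the
oriented wires, so they are partitioned into cyclic tours. Each node
has at most one outgoing wire, so each connected component contains at
most one cycle. A component without a cycle has a single tour. A
component with one cycle has two tours, which share the wires of the
cycle. A run of $\cB$ lies in one component. It therefore suffices to
choose $\beta$ so that every tour projects into a single face of $M$.

\emph{Matchings.} The tours through a gadget define a bijection from the
oriented wires that enter at its ports to those that leave. Equality of
these bijections is a congruence. Let $\beta$ be its normal
substitution.

A \emph{strand} is a part of a tour that traverses $e$ from one port to
the other. Attach a copy of $e$ to each port of a gadget $g$. A tour
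that comes in along a strand of one copy eventually leaves along a
strand of some copy. Pairing these two gives a perfect matching on the
pairs (port, strand), which we regard as undirected. The matching
depends only on the class of $g$. When two gadgets are connected by a
joint, their matchings compose. The matching of $e$ is the identity,
meaning that it pairs each strand with the same strand at the other
port, because $e\cdot e\cdot e\equiv e$.

\emph{The fork.} By (b), the matching of $Y$ never pairs two strands at
the same port. If it pairs an upper strand with a strand at a lower
port, then by (b) they are the same strand of $e$. Call a strand
\emph{western} if at the upper port it is paired with the left lower
port, and \emph{eastern} otherwise. What remains are the eastern strands
at the left lower port and the western strands at the right lower port,
and these must be paired with each other. In particular, there are
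equally many strands of the two sorts.

Picture western strands on the west wall of a joint, and eastern
strands on its east wall. We have shown that $Y$ pairs strands only at
the two ends of a common wall. We check that the other pieces do the
same.

\emph{The leaf.} If $u$ paired two eastern strands, then $Y(\cdot,u)$
would pair two upper strands, contrary to (b). For two western strands
use $Y(u,\cdot)$. So $u$ pairs eastern strands with western ones.

\emph{The cap.} By (c), it pairs the eastern strands on the left with
the western strands on the right. By (d), it pairs no two strands at
its left port. So it pairs the western strands on the left with the
eastern strands on the right.

\emph{The cup.} The cap is thus a bijection between its two ports that
exchanges the sorts. The first zigzag has the identity matching, so the
cup is the inverse bijection. It also exchanges the sorts, as its two
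walls require.

\emph{Conclusion.} Consecutive traversals of joints by a tour are now
linked by walls, so they all belong to one face of $\beta(M)$. Between
two such traversals the tour stays in one piece and its joints, which
lie in one tile, or in the two joints between adjacent tiles. Hence the
tour visits only tiles of vertices on the corresponding face of $M$. A
tour that traverses no joint stays in one tile or in two adjacent tiles,
so it also projects into a face.
\end{proof}

\section{Details of Section~\ref{sec:radius}}\label{app:radius}

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
An \emph{enumerator of radius $r$} is a subroutine of the following
kind. It is called with a pebble on a vertex $x$ and the head in
$\Ball_r(x)$. It moves the head to the next vertex in a cyclic order of
$\Ball_r(x)$ that depends only on $x$ and the labyrinth, and it lifts all
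pebbles that it dropped. Calling it repeatedly from $x$, until the head
is back at $x$, is a \emph{loop} over the ball.

\emph{Radius $1$, with one pebble.} For each edge leaving $x$, take the
walk once around the face that begins with that edge. Concatenate these
walks into a closed walk $\gamma$. A position on $\gamma$ is determined
by its vertex and by finite data: which of the walks it is on, and the
next direction. Order $\Ball_1(x)$ by first occurrence on $\gamma$.

From a vertex $y$ of the ball, the data of its first occurrence can be
found as follows. Drop a pebble, go round the faces at $y$ until $x$ is
seen, follow $\gamma$ from its start to the pebble, and lift the pebble.
The enumerator finds this data for the current vertex. It then advances
cyclically along $\gamma$, repeating the computation at each position,
until the current position is a first occurrence.

\emph{From radius $r$ with $p$ pebbles to radius $2r$ with $p+4$.} The
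\emph{parent} of $z\in\Ball_{2r}(x)$ is the first $y$ in the loop over
$\Ball_r(x)$ such that $z\in\Ball_r(y)$. With the head and a pebble on
$z$, the parent can be found with $p+1$ further pebbles. First loop over
$\Ball_r(z)$, and at each vertex drop a pebble and loop over its ball.
When $x$ is seen, lift that pebble from a distance. Then run the same
two loops from $x$ until $z$ is seen. This ends with the head on $z$ and
a new pebble on its parent. On dropping this pebble, the automaton can
record which other pebbles lie on the same vertex.

Order the pairs $(y,z)$ with $y\in\Ball_r(x)$ and $z\in\Ball_r(y)$
lexicographically, and make the order cyclic. The pairs in which $y$ is
the parent of $z$ list each vertex of $\Ball_{2r}(x)$ once. The new
enumerator puts a pebble on the current vertex and a second pebble on
its parent. From then on, the second pebble and the head represent a
pair $(y,z)$.

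To pass to the next pair, it advances the head in $\Ball_r(y)$. If this
brings the head back to $y$, it lifts the second pebble, advances in
$\Ball_r(x)$, and drops the pebble again. For each new pair it drops a
third pebble on $z$, finds the parent of $z$, compares it with $y$, and
lifts the two pebbles used for this test. When the parent is $y$, it
lifts its first two pebbles and stops. At most $p+4$ pebbles are used.

So there is an enumerator of radius $2^j$ with $4j+1$ pebbles. Take
$j=\lceil\log_2d\rceil$, drop one more pebble on the starting vertex,
and loop.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:thick}]
In a block, the vertices on large faces are the four corner vertices
and the vertices of the sides that are not joined to another block. The
\emph{clearance} of a vertex is its maximum-norm distance, within its
block, from these vertices. Two facing vertices of joined blocks have
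the same clearance. Hence clearances on a unit square differ by at most
$1$, and on a large face they are all $0$.

An edge between quadrants of different blocks always joins consecutive
quadrants of a collar. An edge between quadrants of one block crosses
the half-axis that leads from the centre in some direction $d$. If $d$
is not in the view, the two quadrants are again consecutive. If $d$ is
in the view, both ends of the edge have clearance at least $29$. So
every edge with an end of smaller clearance belongs to a collar.

Suppose that $x$ has clearance at most $11$. Every vertex of the ball
then has clearance at most $22$. The ball induces a connected subgraph,
being a union of faces linked to $x$. So it lies in the collar of $x$,
together with all its edges.

Suppose that $x$ has clearance greater than $11$. The ball then meets no
large face, and $x$ is within $11$ of at most one side of its block. So
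the ball is a square grid within that block and at most one neighbour.

Finally, a collar projects into a face, and so does a pair of adjacent
blocks.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
Call two gadgets with the same arrangement of ports equivalent if
corresponding walls have equal values. This is a congruence. Let
$\alpha$ be its normal substitution.

We index values by the initial heading of the wall. Let $e_{\dN}$ and
$e_{\dS}$ be the values of the west and east walls of $e$. Let $L_{\dN}$
and $R_{\dN}$ be the values of the inner and outer walls of the cap, and
let $L_{\dS}$ and $R_{\dS}$ be those of the cup. By (a), a factor
$e_{\dN}$ or $e_{\dS}$ is absorbed by any adjacent wall of a piece when
the headings match. The walls of the two zigzags give
\[
R_{\dN}L_{\dS}=L_{\dN}R_{\dS}=e_{\dN},\qquad
R_{\dS}L_{\dN}=L_{\dS}R_{\dN}=e_{\dS}.
\]
By (b), the west and east walls of the fork have values $e_{\dN}$ and
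$e_{\dS}$. By (c), its inner wall has value $L_{\dN}$. Let $t$ be the
value of the wall of $u$. The east wall of $Y(\cdot,u)$ gives
$tL_{\dN}=e_{\dS}$, and so $t=tL_{\dN}R_{\dS}=R_{\dS}$.

Thus every wall of a piece has value $e_d$, $L_d$ or $R_d$, according as
its turning is $0$, $+2$ or $-2$. Define $T(d,0)=e_d$. For $n\neq0$,
define $T(d,n)$ as the product of $|n|/2$ factors with alternating
headings starting from $d$. The factors are all $L$'s if $n>0$ and all
$R$'s if $n<0$. Adjacent factors $L$ and $R$ cancel. So any concatenation
of walls of pieces with matching headings, initial heading $d$ and
turning $n$ has value $T(d,n)$. All three claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simulate}]
\emph{Choice of $\alpha$.} A letter determines a quadrant, the views of
its vertices, and the two sides along which it is joined to its
neighbours in a collar. Consider any cyclic word in which consecutive
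letters fit together. Its \emph{ring} is obtained by joining the
quadrants in cyclic order and applying $\sigma$, using the views given
by the letters. The ring need not occur in a labyrinth.

We run excursions on rings, with the $K-k-1$ earlier pebbles out of
sight. An excursion is aborted if it tries to use an edge that is
missing from the ring. Since $\cA$ is deterministic, an excursion from a
given vertex and state ends in at most one vertex and state.

A ring has boundedly many vertices for each letter, and its edges
connect equal or consecutive letters. So (M1) and (M2) give a morphism
$h$ to a finite monoid with the following property. Whether the
excursion from $x$ in state $p$ ends at $y$ in state $q$ depends only on
\begin{itemize}
\item the states $p$ and $q$, the letters containing $x$ and $y$, and
  the places of $x$ and $y$ within these letters; and
\item the values of the two arcs between these letters, or of the one
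  remaining arc if $x$ and $y$ lie in the same occurrence of a letter.
\end{itemize}
Let $\alpha$ and $T$ be given by Lemma~\ref{lem:values} for this $h$.

\emph{Where a step takes place.} We show that the outcome of a step as
in the lemma is determined by the state, the place of the head in its
tile, and the views of the current vertex of $N$ and its neighbours. We
also show that the step ends in the tile of one of these vertices. This
suffices, since $\cB$ can walk to the neighbours, read their views, and
look up the outcome in a finite table. If the table has no entry, $\cB$
halts.

For a single move this is clear, as the head sees no pebble. Consider an
excursion from $x$, and let $P=\theta\alpha(N)$. By
Lemma~\ref{lem:thick}, the distance in $P$ from $x$ to $\partial P$ and
to the earlier pebbles exceeds $11$. Since $\sigma$ is $k$-confining and
the head moves along edges, the excursion stays within distance $5$ of
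$x$ in $P$. In particular, it sees no earlier pebble.

In the first alternative of Lemma~\ref{lem:thick}, the excursion takes
place within two adjacent blocks, and we are done. In the second, it is
an excursion in the ring of a face $F$ of $\alpha(N)$. This face is
inner, since $x$ does not project to $\partial N$.

The word of $F$ is a cyclic concatenation of walls of tiles, one for each
corner of the corresponding face of $N$. Call them \emph{segments}. There
are at least four, because that face has turning $4$ and each corner
contributes at most $1$. The \emph{window} consists of the segment
containing $x$ and the two adjacent segments.

\emph{The excursion cannot end outside the window.} Suppose that it ends
at $y$ in a segment $s$ outside the window. Let $T(d,n)$ be the value of
$s$, and let $d'$ be its final heading. By Lemma~\ref{lem:values} there
is a concatenation $s'$ of walls with initial heading $d'$, turning
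$-n$ and value $T(d',-n)$. Replace $s$ by $ss's$. The headings match, so
the new cyclic word has a ring, and this ring contains two copies of
$y$.

For the first copy of $y$, the arc from $x$ to $y$ is unchanged. The arc
from $y$ to $x$ gains the factor $s's$, of value $T(d',0)$, directly
before the segment that follows $s$. That segment lies wholly in the
arc, because $s$ is outside the window. So it absorbs the new factor,
and the value of the arc is unchanged.

For the second copy of $y$, the arc from $y$ to $x$ is unchanged. The
other arc gains the factor $ss'$, of value $T(d,0)$, which is absorbed by
the segment that precedes $s$. By the choice of $h$, the excursion from
$x$ in the new ring ends at both copies of $y$. This contradicts
determinism.

\emph{The window determines the outcome.} The three segments of the
window are determined by the place of $x$ in its tile and by the views
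of the current vertex of $N$ and its neighbours. Let $n$ be their total
turning and $d$ their final heading. The rest of $F$ is a nonempty
concatenation of segments with turning $4-n$, so its value is
$T(d,4-n)$. Hence, for every $y$ in the window, the window determines the
values of the arcs between $x$ and $y$. By the choice of $h$, it
determines whether the excursion ends at $y$, and in which state.
\end{proof}

\end{document}
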